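# Structural complexity of quantum many-body chains without truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measuring a quantum chain site by site yields a stochastic process, and the memory needed to simulate this process quantifies the structure of the chain. For the quantum Ising and Bose-Hubbard ground states, this memory has been estimated numerically with the past truncated to a few sites. We treat the infinite chain with its entire past, and optimise over all quantum models. For any stationary process of finite excess entropy, we show that the standard q-machine minimises every Rényi memory cost of integer order $n\ge2$. For gapped sign-free ground states, its memory has exactly the half-chain entanglement spectrum. For the Ising chain measured along the field or coupling axis, this gives the minimal Rényi costs in closed form. It also places the minimal von Neumann cost between $\frac1{16}\log\xi$ and $\frac1{12}\log\xi$, up to constants, where $\xi$ is the correlation length. At every angle between these axes, the classical statistical complexity is infinite throughout both phases, while the quantum memory and the excess entropy are infinite only at the transition.

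## I. Introduction

The ground state of a quantum chain can be probed by measuring its sites one after another. The outcomes form a stochastic process, to which *computational mechanics* [1] assigns a complexity: the least memory with which the process can be reproduced. Quantum models generally need less memory than classical ones [2, 3]. There are thus classical and quantum complexities, and both can be compared with the entanglement of the chain.

Suen *et al.* [4] made this comparison numerically for the quantum Ising and Bose-Hubbard chains, retaining at most nine and four past sites respectively. The classical memory kept growing with the number of sites retained. The memory of one particular quantum model, the *q-machine*, appeared to converge to a value below the half-chain entanglement, and peaked near the Ising transition. They left open the maximisation over measurement bases and the relation to universality classes.

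Other work bears on these findings without settling them. For processes with finitely many causal states, Yang *et al.* [5] identified the q-machine memory with the entanglement of the state with amplitudes $\sqrt P$. The q-machine need not be optimal in von Neumann entropy or in dimension [6, 7]. Exact entropy minima have been found for two-state processes [8], and recently for orthogonal sums of two-state sectors [9]. Elliott [10] proved that causally generating an *unmeasured* chain with a finite-dimensional memory costs its entanglement entropy. That task is harder than reproducing a single basis, so it gives no lower bound here.

The mutual information of the outcomes is at most the entanglement [11]. Its logarithmic growth in the critical Ising chain is known from numerics [11, 12] and from expansions that rest on unproved assumptions [13]. Measured qubit sources can have infinite classical complexity [14], and the Ising outcomes along the field are known to have non-local conditional probabilities [15].

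In this article we remove the truncation and allow arbitrary quantum models. Section II defines the measures of complexity. Section III gives three general theorems and applies them to the two chains of Ref. [4]. Section IV discusses what remains open. Proofs are in the Technical Appendix.

## II. Framework

**Stochastic processes.** Let $(R_j)_{j\in\mathbb Z}$ be a stationary process on a finite alphabet, with law $P$. Its past $X=(R_j)_{j\le0}$ and future $Y=(R_j)_{j\ge1}$ have laws $P_-$ and $P_+$. The *excess entropy* is $E=I(X;Y)$. When $E<\infty$, $P$ has a density $p(x,y)$ with respect to $P_-\otimes P_+$.

We write $\log$ for $\log_2$, $h$ for the binary entropy, and $H_\alpha(\rho)=(1-\alpha)^{-1}\log\mathrm{Tr}\rho^\alpha$. The limits $H_1$ and $H_\infty$ are the von Neumann entropy and $-\log\|\rho\|$. The order $n$ always lies in $\{2,3,\dots,\infty\}$.

**Causal models.** The *causal state* of a past $x$ is the prediction $\epsilon(x)=P(\,\cdot\,|x)$. The *statistical complexity* $C_\mu$ is the Shannon entropy of $\epsilon(X)$, understood as a supremum over finite partitions. It is the least memory of a classical causal model [1].

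**Quantum models.** A quantum model consists of a density operator $\rho$ on a separable Hilbert space and completely positive maps $\mathcal E_r$. Their sum must preserve the trace and fix $\rho$, and every word $w=r_1\cdots r_L$ must satisfy

$$P(w)=\mathrm{Tr}\,\mathcal E_w(\rho),\qquad \mathcal E_w=\mathcal E_{r_L}\circ\dots\circ\mathcal E_{r_1}.$$

This class includes models with arbitrary phases or mixed memory states, as well as classical hidden Markov models.

For $E<\infty$, the q-machine [3] encodes the past $x$ as the unit vector $s_x=\sqrt{p(x,\cdot)}\in L^2(P_+)$. Its Kraus operators are $(K_rf)(y)=\sqrt{j_r(y)}\,f(ry)$, where $j_r(y)=P(R_1=r\,|\,R_2R_3\cdots=y)$. Stationarity gives $\sum_rK_r^\dagger K_r=1$ and

$$K_r|s_x\rangle=\sqrt{P(r|x)}\,|s_{xr}\rangle .$$

It is therefore a model, with stationary state $\rho_q=\int|s_x\rangle\langle s_x|\,dP_-(x)$. This is the unitary model of Ref. [4] with the whole past retained.

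**Measures of complexity.** Besides $E$ and $C_\mu$, we study:

- the *quantum statistical memory* $C_q^{(\alpha)}=H_\alpha(\rho_q)$;
- the *minimal quantum memory* $Q^{(\alpha)}=\inf H_\alpha(\rho)$, taken over all quantum models;
- the *half-chain entanglement* $S^{(\alpha)}$, defined below.

We drop the superscript when $\alpha=1$. Holevo's bound gives $E\le Q\le C_q$ [2], and we accordingly set $C_q=\infty$ when $E=\infty$. The minimum over pure-state causal models lies between $Q^{(\alpha)}$ and $C_q^{(\alpha)}$.

A pure state $\omega$ of the infinite chain is *split* if it is given by a vector in $\mathcal H_-\otimes\mathcal H_+$, with the observables of the two half-chains acting irreducibly on the two factors. The spectrum of its reduced state $\rho_+$ then depends only on $\omega$, and $S^{(\alpha)}=H_\alpha(\rho_+)$. For other pure states we set $S^{(\alpha)}=\infty$. Gapped pure ground states are split and have finite $S$ [16]. Our $S$ is the $S_{1/2}$ of Ref. [4].

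## III. Results

**Optimal quantum models.** The first result holds for any process, whatever its origin.

**Theorem 1.** *If $E<\infty$, then $Q^{(n)}=C_q^{(n)}$ for every $n\in\{2,3,\dots,\infty\}$. Moreover,*

$$C_q^{(2)}\le Q\le C_q,\qquad C_q^{(\infty)}\le E,$$

*and $Q\ge h(\|\rho_q\|)$ whenever $\|\rho_q\|\ge\frac12$.*

The savings from phases found in Refs. [6, 7] are thus impossible at these orders. The proof multiplies the pairwise fidelity bound of Refs. [8, 9] around a cycle of $n$ pasts. It extends to arbitrary models the observation that signs can only increase the second Rényi entanglement of a wavefunction [17]. The last two inequalities have finite-state antecedents in Eqs. (23) and (B3) of Ref. [9].

**Stochastic processes from quantum many-body systems.** Let $\omega$ be a pure, translation-invariant state of a chain with finite-dimensional sites. Measuring every site in the same orthonormal basis gives a stationary process $P$.

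**Theorem 2.** *In every basis, $Q^{(\alpha)}\le S^{(\alpha)}$ for all $\alpha>0$. If $S^{(\alpha)}$ is finite for all $\alpha>0$, then $C_q$ is finite in every basis.*

The first statement uses the known sequential generation of split states [18]. The second needs a separate argument, because removing phases can increase von Neumann entropy.

To obtain equality, we associate a state $\omega_P$ with the process itself. For words $w,w'$ on a finite set of sites, let

$$\omega_P(|w\rangle\langle w'|)=\int\sqrt{P(w,du)\,P(w',du)},\tag{1}$$

where $u$ is the configuration of all other sites. We call $\omega$ *sign-free* if $\omega=\omega_P$. A translation-invariant finite-range Hamiltonian is *stoquastic* if its local terms have real, non-positive off-diagonal elements in the measured basis.

**Theorem 3.** *A unique ground state of a stoquastic Hamiltonian is sign-free. Every sign-free $\omega$ has $C_q=S$. If also $E<\infty$, then $\omega$ is split, $\rho_q$ and $\rho_+$ have the same non-zero spectrum, and*

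$$Q^{(n)}=S^{(n)},\qquad S^{(2)}\le Q\le S,\qquad S^{(\infty)}\le E\le S.\tag{2}$$

The equality of spectra extends Ref. [5] to ground states with uncountably many causal states. By Eq. (2), no simulator of this single basis is cheaper at order $n$ than the one that generates the full quantum state. Theorems 1–3 also solve the maximisation over bases at these orders. When $S<\infty$, a sign-free basis maximises both $Q^{(n)}$ and $C_q^{(n)}$, and the maximum is $S^{(n)}$.

**Quantum Ising chain.** Consider

$$\mathcal H_{QI}=-\sum_j\left(J\sigma^x_j\sigma^x_{j+1}+B\sigma^z_j\right),\qquad J,B>0,$$

measured in the eigenbasis of $\sigma^\theta=\cos\theta\,\sigma^z+\sin\theta\,\sigma^x$, with $0\le\theta\le\pi/2$. Put $g=B/J$ and $\xi=1/|\ln g|$. The transition is at $g=1$. (The value $0.5$ in Ref. [4] corresponds to spin operators $\sigma/2$.)

We use two known facts. First, the ground state $\omega$ is unique for $g\ge1$. For $g<1$, every ground state is a mixture of two pure translation-invariant states $\omega_\pm$, with $\omega_\pm(\sigma_j^x)=\pm(1-g^2)^{1/8}$ [19, 20]. There we take $\omega=\omega_+$.

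Second, let $k=\min(g,1/g)$ and $q=\exp[-\pi\mathbf K(\sqrt{1-k^2})/\mathbf K(k)]$, with $\mathbf K$ the complete elliptic integral of the first kind. For $g\ne1$, $\rho_+$ has the spectrum of independent two-level systems with weight ratios $q^m$ [21]. Here $m$ runs over the positive odd integers for $g>1$ and the positive even integers for $g<1$. Hence

$$S^{(\alpha)}=\frac1{1-\alpha}\sum_m\log\frac{1+q^{\alpha m}}{(1+q^m)^\alpha}=\frac{1+1/\alpha}{24}\log\xi+O(1),\tag{3}$$

where the last form holds as $g\to1$ [21].

We begin with the classical memory.

**Theorem 4.** *For every $g>0$ and every $\theta$, the causal state almost surely determines the entire past, and $C_\mu=\infty$. For every $L$, the $2^L$ pasts of length $L$ have linearly independent conditional futures. Their entropy is at least*

$$(L-1)\left[1-h\!\left(\tfrac{1+\eta}{2}\right)\right],\qquad \eta=-\omega(\sigma_0^y\sigma_1^y)>0 .$$

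Ref. [4] observed that these pasts are distinct for $L\le9$. Theorem 4 shows that an exact classical predictor can never discard any outcome. It also excludes every finite-dimensional model, since the predictions of a $d$-dimensional memory span at most $d^2$ dimensions.

Along the two axes, the quantum memory can be found exactly.

**Theorem 5.** *Let $g\neq1$ and $\theta\in\{0,\pi/2\}$. Then $Q^{(n)}$ equals Eq. (3) with $\alpha=n$, and*

$$C_q=S=\sum_m h\!\left(\frac{q^m}{1+q^m}\right).$$

*As $g\to1$,*

$$\tfrac1{16}\log\xi-O(1)\le Q\le\tfrac1{12}\log\xi+O(1),\qquad E\ge\tfrac1{24}\log\xi-O(1).$$

*As $g\to0$ or $g\to\infty$, $Q=[1-O(k^4)]\,S$.*

Two features reported in Ref. [4] therefore do not survive in the infinite chain with its full past. Along these axes there is no gap between $C_q$ and $S$, and $C_q$ is the same for $\sigma^x$ as for $\sigma^z$. (For $g<1$, a symmetric superposition of $\omega_\pm$ on a long finite chain carries one further bit of entanglement.)

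The signature of the transition persists at every angle.

**Theorem 6.** *For every $\theta$, the quantities $E$, $Q$ and $C_q$ are finite for $g\ne1$ and infinite at $g=1$. There is a constant $c_0>0$, independent of $\theta$, such that as $g\to1$,*

$$c_0\log\xi-O_\theta(1)\le E\le Q\le\tfrac1{12}\log\xi+O(1).$$

The peaks seen in Ref. [4] are thus truncated divergences. At every non-critical field and every angle, a pure-state quantum causal model has finite memory entropy, although no classical causal model does.

**Bose-Hubbard chain.** With an occupation cutoff as in Ref. [4], and a chemical potential to set the filling, the Hamiltonian is

$$\mathcal H_{BH}=\sum_j\left[-J(b_j^\dagger b_{j+1}+\mathrm{h.c.})+\tfrac U2n_j(n_j-1)-\mu n_j\right].$$

For $J>0$ it is stoquastic in the number basis, so Theorem 3 gives $C_q=S$ wherever the ground state is unique. If that state is also gapped, Eq. (2) holds with all terms finite. Uniqueness and a gap are proved in the unit-filling Mott regime, for $0<\mu<U$ and sufficiently small $J$ [22].

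Ref. [4] found that $C_q$ falls while the entanglement rises in the superfluid, and attributed this to information lost in measuring the number basis. For a unique ground state, Theorem 3 rules out this explanation. If the superfluid ground state is unique and not split, as Luttinger-liquid theory suggests, then $E$, $Q$, $C_q$ and $C_\mu$ are infinite throughout that phase. We have not proved these two hypotheses.

## IV. Discussion

For the Ising chain, the classical statistical complexity cannot locate the transition, since it is infinite everywhere. The quantum memory locates it at every measurement angle. In a sign-free basis it also carries universal information. Whenever a sign-free chain obeys the entanglement scaling of Calabrese and Cardy [21], Theorem 3 gives $Q^{(n)}\sim\frac c{12}(1+\frac1n)\log\xi$. The central charge $c$ is then fixed by the least memory needed to reproduce one classical measurement record.

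We have not determined the von Neumann minimum $Q$ exactly. Along the Ising axes, our bounds differ by an asymptotic factor $4/3$ at the transition and agree asymptotically far from it. The lower coefficient $1/16$ exceeds the numerical coefficient $0.0600$ for the growth of the critical mutual information with block length [12, 13]. If the same coefficient governs $E$ as a function of $\log\xi$, then $Q-E$ diverges. It also remains open whether $C_q\le S$ at intermediate angles, and whether $C_\mu$ is infinite in the Mott insulator.

## Technical Appendix

**Proof of Theorem 1.** Take any model. For words $u,v$ of length $L$, put $\tau_u=\mathcal E_u(\rho)$ and $M_v=\mathcal E_v^\dagger(1)$. Then $\sum_u\tau_u=\rho$, the $M_v$ form a measurement, and $\mathrm{Tr}\,\tau_uM_v=P(uv)$.

Let $A_L$ be the matrix with entries $\sqrt{P(uv)}$. Fidelity cannot decrease under measurement, so

$$\|\sqrt{\tau_u}\sqrt{\tau_{u'}}\|_1\le(A_LA_L^T)_{uu'}.$$

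For finite $n$, with $u_{n+1}=u_1$, submultiplicativity of the trace norm gives

$$\mathrm{Tr}\rho^n=\sum_{u_1,\dots,u_n}\mathrm{Tr}\prod_{i=1}^n\left(\sqrt{\tau_{u_i}}\sqrt{\tau_{u_{i+1}}}\right)\le\mathrm{Tr}(A_LA_L^T)^n.\tag{4}$$

Let $p_L(x,y)=P(uv)/[P(u)P(v)]$, where $u$ ends $x$ and $v$ begins $y$. This is a conditional expectation of $p$ under $P_-\otimes P_+$. By martingale convergence,

$$\|\sqrt{p_L}-\sqrt p\|_2^2\le\|p_L-p\|_1\to0 .$$

The integral operator with kernel $\sqrt{p_L}$ has the non-zero singular values of $A_L$. The operator $T$ with kernel $\sqrt p$ satisfies $T^\dagger T=\rho_q$. Hilbert–Schmidt convergence therefore turns Eq. (4) into $\mathrm{Tr}\rho^n\le\mathrm{Tr}\rho_q^n$. Letting $n\to\infty$ gives $\|\rho\|\le\|\rho_q\|$. Since the q-machine is itself a model, $Q^{(n)}=C_q^{(n)}$. The bound $Q\ge C_q^{(2)}$ follows from $H_1\ge H_2$.

Put $\lambda=\|\rho_q\|$. If $\lambda\ge\frac12$, then $(\lambda,1-\lambda)$ majorises the spectrum of every model, so $Q\ge h(\lambda)$. Finally, Jensen's inequality gives

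$$E=\mathbb E\log p\ge-2\log\mathbb E\,p^{-1/2}=-2\log\langle1,T1\rangle\ge-\log\lambda.\qquad\square$$

**Proof of Theorem 2.** We may assume that $\omega$ is split. Separate the first site as $\mathcal H_+=\mathbb C^d\otimes\mathcal H'$. The sites $j\ge2$ act irreducibly on $\mathcal H'$. After a shift, this representation and the one on $\mathcal H_+$ both realise the half-chain restriction of $\omega$ by a density operator. Two irreducible representations with a common normal state are unitarily equivalent.

This gives a unitary $W:\mathcal H_+\to\mathbb C^d\otimes\mathcal H_+$ that detaches the first site and shifts the rest. The Kraus operators $(\langle r|\otimes1)W$ reproduce $P$, and their channel fixes $\rho_+$ by translation invariance. Hence $Q^{(\alpha)}\le S^{(\alpha)}$.

Now suppose that all $S^{(\alpha)}$ are finite, so that $E<\infty$. A positive trace-class operator $\tau$ on the support of $\rho_+$ has an outcome measure $P_\tau\ll P_+$. Put $s(\tau)=\sqrt{dP_\tau/dP_+}$. Then

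$$\|s(\tau)-s(\tau')\|^2\le\|P_\tau-P_{\tau'}\|_1\le\|\tau-\tau'\|_1.\tag{5}$$

Let $\rho_x$ be the state on $\mathcal H_+$ conditioned on the past $x$, defined as the martingale limit over finite pasts. Then $\mathbb E\rho_X=\rho_+$ and $s_x=s(\rho_x)$.

Let $\Pi_D$ project onto the leading $D$ eigenvectors of $\rho_+$, or onto its support if that is smaller. Finiteness of $S^{(1/9)}$ gives $\mathrm{Tr}\rho_+(1-\Pi_D)=O(D^{-8})$. The gentle measurement lemma and Jensen's inequality give

$$\mathbb E\|\rho_X-\Pi_D\rho_X\Pi_D\|_1=O(D^{-4}).$$

Positive $D\times D$ matrices of trace at most one have a $D^{-4}$-net in trace norm with at most $N_D=(3D^4)^{D^2}$ points. By Eq. (5), the images of these points under $s$ span a subspace whose mean squared distance from $s_X$ is $O(D^{-4})$. The decreasing eigenvalues $\lambda_j$ of $\rho_q$ thus obey $\sum_{j>N_D}\lambda_j=O(D^{-4})$. Consequently

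$$\sum_j\lambda_j\log j\le\log N_1+\sum_DO(D^{-4})\log N_{D+1}<\infty .$$

Comparison with the distribution proportional to $j^{-2}$ gives $C_q<\infty$. $\square$

**Proof of Theorem 3.** Let $u$ range over configurations of a finite window surrounding the sites of $w$. By Cauchy–Schwarz,

$$|\omega(|w\rangle\langle w'|)|\le\sum_u|\omega(|wu\rangle\langle w'u|)|\le\sum_u\sqrt{P(wu)P(w'u)}.$$

The last sum is a matrix element of the finite-window state with amplitudes $\sqrt P$. It decreases to Eq. (1) as the window grows. So $\omega_P$ is a translation-invariant state with the same diagonal as $\omega$, and

$$|\omega(|w\rangle\langle w'|)|\le\omega_P(|w\rangle\langle w'|).\tag{6}$$

For a stoquastic Hamiltonian, Eq. (6) shows that the energy per site of $\omega_P$ is at most that of $\omega$. A translation-invariant state is a ground state exactly when it minimises the energy per site [23]. If $\omega$ is a ground state, so is $\omega_P$, and uniqueness forces $\omega=\omega_P$.

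Now let $\omega$ be sign-free. If $E=\infty$, then $C_q=\infty$, and $S=\infty$ by Theorem 2. Suppose $E<\infty$.

Identify the alphabet with $\mathbb Z_d$. The countable group of finitely supported sequences acts on each half-chain by addition. Let $\nu_\pm$ be a mixture, with positive weights, of all images of $P_\pm$ under this group. Represent the half-chain observables on $L^2(\nu_\pm)$ by

$$(|w\rangle\langle w'|f)(v,u)=\delta_{vw}\sqrt{\frac{\nu_\pm(w',du)}{\nu_\pm(w,du)}}\;f(w',u).$$

These representations are irreducible. An operator commuting with all diagonal observables is multiplication by a function. If it also commutes with the other observables, that function can be chosen invariant under finite changes, and is then tail-measurable. Tail events have probability zero or one under $P$, because their projections commute with every local observable in the irreducible representation of the pure state $\omega$. The function is therefore constant almost everywhere for $P_\pm$, and by invariance for $\nu_\pm$.

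Since $E<\infty$, we can form the unit vector

$$\Psi(x,y)=\sqrt{p(x,y)}\,\sqrt{\tfrac{dP_-}{d\nu_-}(x)}\,\sqrt{\tfrac{dP_+}{d\nu_+}(y)}$$

in $L^2(\nu_-)\otimes L^2(\nu_+)$. Substitution shows that its expectation values are Eq. (1). It therefore represents $\omega$, which is split. Multiplication by the last two factors is a product of isometries, so $\Psi$ and $\sqrt p$ have the same Schmidt coefficients. Thus $\rho_+$ and $\rho_q$ have the same non-zero spectrum, and Theorem 1 gives Eq. (2). $\square$

**Free fermions.** We recall the solution of the Ising chain [19, 20]. Observables that are even under the global spin flip are generated by bilinears in Majorana operators $a_j,b_j$, with

$$\sigma_j^z=-ia_jb_j,\qquad \sigma^x_j\sigma^x_{j+1}=ia_{j+1}b_j.$$

On these observables $\omega$ is a Fock vacuum, with $\omega(a_ja_l)=\omega(b_jb_l)=\delta_{jl}$ and $\omega(a_jb_l)=iG_{jl}$. The real orthogonal matrix $G$ acts on $v(\zeta)=\sum_jv_j\zeta^j$, for $|\zeta|=1$, as multiplication by

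$$\phi_g(\zeta)=\frac{g-\zeta}{|g-\zeta|}.$$

Wick's theorem gives

$$\omega\Big(\prod_{j\in\Lambda}\sigma^z_j\Big)=\det(G_{jl})_{j,l\in\Lambda},\qquad \Gamma_g(r):=\omega(\sigma^x_0\sigma^x_r)=\det(-G_{j+1,l})_{0\le j,l<r}.\tag{7}$$

At criticality, $\Gamma_1(r)$ lies between two positive multiples of $(1+r)^{-1/4}$ [19].

**Proof of Theorem 4.** Let $\Omega$ be the cyclic vector representing $\omega$. Let $\mathcal A_-$ and $\mathcal A_+$ be the local observables on $j\le0$ and $j\ge1$.

*Step 1: $\mathcal A_-\Omega$ is dense.* This is a lattice form of the Reeh–Schlieder property. In Fock space, $\sum_j(u_ja_j+v_jb_j)$ creates from the vacuum a vector of norm $\|u+iGv\|$. We may therefore identify that one-particle vector with $u+iGv\in\ell^2(\mathbb Z)$.

Suppose $\chi$ is orthogonal to all such vectors with $u,v$ supported on $j\le0$. Then $\chi$ and $\chi'=G^T\chi$ are supported on $j\ge1$, so their generating functions lie in the Hardy space $H^2$ of the disc. Squaring $\chi=\phi_g\chi'$ gives

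$$(g\zeta-1)\,\chi(\zeta)^2=\zeta(g-\zeta)\,\chi'(\zeta)^2.$$

Both sides are in $H^1$, so the identity extends from the circle to the disc. If $\chi\ne0$, the left side vanishes to even order at $\zeta=0$ and the right side to odd order. Hence $\chi=0$.

The left Majorana operators thus create a dense set of one-particle vectors. By induction on particle number, their even products create a dense subspace of the even Fock space. These products belong to $\mathcal A_-$, so $O\Omega\in\overline{\mathcal A_-\Omega}$ for every even local $O$. For odd $O$, write $O=\sigma_0^x(\sigma_0^xO)$ and use $\sigma_0^x\in\mathcal A_-$.

*Step 2: strict reflection positivity.* Let $\Theta$ be the antilinear automorphism sending $\sigma_j^{x,z}$ to $\sigma_{1-j}^{x,z}$. The form $(A,A')=\omega(\Theta(A)A')$ on $\mathcal A_+$ is positive semidefinite, by the standard argument of Ref. [24]. Indeed, $\omega$ is a limit of Gibbs states of reflection-symmetric finite chains, with equal end fields along $x$ when $g<1$. Their Hamiltonians have the form $H=H_++\Theta(H_+)-J\,\Theta(\sigma_1^x)\sigma_1^x$. The Trotter expansion writes $\mathrm{Tr}[\Theta(A)Ae^{-\beta H}]$ as a limit of positive combinations of terms $|\mathrm{Tr}\,AO|^2$.

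If $(A',A')=0$, Cauchy–Schwarz makes $A'\Omega$ orthogonal to $\mathcal A_-\Omega$, so $A'\Omega=0$ by Step 1. In particular, $\eta=(\sigma_1^y,\sigma_1^y)>0$.

Since $\Theta(\sigma_j^\theta)=\sigma^\theta_{1-j}$, a real function $f$ of finitely many future outcomes has $(f,f)=\mathbb E[f(\bar X)f(Y)]$. Here $\bar X$ is the mirrored past, which has law $P_+$. The Cauchy–Schwarz inequality extends by continuity to real $f\in L^2(P_+)$. Therefore

$$\mathbb E[f(\bar X)f(Y)]>0\quad\text{unless }f=0\text{ almost surely}.\tag{8}$$

*Step 3: causal states.* Let $F$ be a bounded real function of the past, and put $\tilde F=F-\mathbb E[F\,|\,\epsilon(X)]$. For bounded $f$, the expectation $\mathbb E[f(Y)|X]$ depends only on $\epsilon(X)$. Hence $\mathbb E[\tilde F(X)f(Y)]=0$. Taking $f$ to be the mirror image of $\tilde F$, Eq. (8) gives $\tilde F=0$. Every past outcome is thus almost surely a function of the causal state.

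Every word has positive probability. Otherwise its projector in $\mathcal A_+$ would annihilate $\Omega$, and so the dense set $\mathcal A_-\Omega$. By Eq. (8), the $2^L\times2^L$ matrix $P(\bar uv)$ is then positive definite, where $\bar u$ is $u$ reversed. This proves linear independence.

*Step 4: entropy.* The $\sigma^\theta$ and $\sigma^y$ bases are mutually unbiased, so their outcome entropies on $L$ sites sum to at least $L$ [25]. Neighbouring $\sigma^y$ outcomes differ with probability $(1+\eta)/2$. The $\sigma^y$ entropy is therefore at most $1+(L-1)h(\frac{1+\eta}2)$. This gives the stated bound, and Step 3 then gives $C_\mu=\infty$. $\square$

**Proof of Theorem 5.** The Hamiltonian is stoquastic in both bases, so $\omega$ is sign-free for $g>1$. For $g<1$, the proof of Theorem 3 shows that $\omega_P$ is a mixture of $\omega_\pm$. Also $\omega_P(\sigma_0^x)\ge\omega_+(\sigma_0^x)$. This follows from Eq. (6) when $\theta=0$, and from equality of the diagonals when $\theta=\pi/2$. Hence $\omega_P=\omega_+$.

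Theorem 3 and Eq. (3) now give everything except the last claim. As $k\to0$, we have $q\sim k^2/16$ and $\lambda=\prod_m(1+q^m)^{-1}=1-O(q)$. Write $S=h(\lambda)+(1-\lambda)H'$, where $H'$ is the entropy of the normalised remaining spectrum. In both phases the leading weights of that spectrum have ratio $q^2$, so $H'=O(q^2\log\frac1q)$. Since $h(\lambda)\ge(1-\lambda)\log\frac1{1-\lambda}$, we obtain $S/h(\lambda)=1+O(q^2)$. Theorem 1 gives $h(\lambda)\le Q\le S$. $\square$

**Proof of Theorem 6.** Finiteness and the upper bound follow from Theorem 2 and Eq. (3). For the lower bound, first take $\theta>0$. We show that each dyadic length scale contributes a fixed amount of information. The constants $c_1,c_2,\dots$ are positive and independent of $g$ and $\theta$.

*Step 1: correlations near criticality.* Since $|\phi_g-\phi_1|\le2(|g-1|/|1-\zeta|)^{1/2}$, the entries of $G$ differ from their critical values by $O(|g-1|^{1/2})$. Determinants of two $r\times r$ contractions differ by at most $r^2$ times the largest difference of entries. For $g$ near $1$, Eq. (7) therefore gives

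$$c_1(1+r)^{-1/4}\le\Gamma_g(r)\le c_2(1+r)^{-1/4}\qquad\text{for } r\le\ell:=|g-1|^{-1/5},\tag{9}$$

with $\ell=\infty$ at $g=1$.

*Step 2: exponential moments.* Let $\bar\omega$ be the flip-symmetric ground state. Then $\omega\le2\bar\omega$, and the two agree on even observables. Put $\tilde\sigma^z_j=\sigma_j^z-G_{00}$. For finitely supported real $u$,

$$\bar\omega\big(e^{\sum u_j\sigma^x_j}\big)\le e^{\frac12\sum_{ij}|u_iu_j|\Gamma_g(|i-j|)},\qquad \bar\omega\big(e^{\sum u_j\tilde\sigma^z_j}\big)\le e^{2\sum u_j^2}.\tag{10}$$

For $u\ge0$, the first bound is Newman's Gaussian inequality for zero-field classical Ising ferromagnets [26]. It applies because the Trotter formula expresses the $\sigma^x$ statistics of $\bar\omega$ as a limit of such models. Their spin moments are non-negative, so replacing $u$ by $|u|$ covers the general case.

For the second bound, Eq. (7) gives $\bar\omega(e^{\sum u_j\sigma_j^z})=\det(1+M)\prod_j\cosh u_j$, where $M_{jl}=G_{jl}\tanh u_j$. Now use

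$$|\det(1+M)|\le e^{\mathrm{Tr}M+\frac12\mathrm{Tr}MM^T},$$

together with $\mathrm{Tr}MM^T\le\sum u_j^2$, $\cosh u\le e^{u^2/2}$ and $|\tanh u-u|\le u^2$.

For the outcomes $R_j=\pm1$, put $\tilde R_j=R_j-G_{00}\cos\theta$. We claim that

$$\mathbb E\,e^{\sum t_j\tilde R_j}\le2\exp\Big[20\sum_jt_j^2+4\sin^2\!\theta\sum_{ij}|t_it_j|\Gamma_g(|i-j|)\Big].\tag{11}$$

Passing to $\bar\omega$ costs the factor $2$. If $|t_j|>\frac18$, use $e^{t_j\tilde R_j}\le e^{16t_j^2}$. Otherwise use $e^{t_j\tilde R_j}\le e^{4t_j^2}(1+t_j\tilde R_j)$. As an operator, the last bracket is the average of the two positive operators

$$1+2t_j\sin\theta\,\sigma_j^x\qquad\text{and}\qquad 1+2t_j\cos\theta\,\tilde\sigma^z_j .$$

The product of the brackets is thus an average of terms $O_xO_z$, where $O_x$ and $O_z$ collect factors of the two types on disjoint sites. Apply $\bar\omega(O_xO_z)\le[\bar\omega(O_x^2)\,\bar\omega(O_z^2)]^{1/2}$, then $1+u\le e^u$, and then Eq. (10). This proves Eq. (11).

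*Step 3: block variables.* Let $I_l=\{2^l,\dots,2^{l+1}-1\}$ and

$$V_l=\frac{2^{-7l/8}}{\sin\theta}\sum_{j\in I_l}\tilde R_j,\qquad l_0\le l<l_0+N,$$

where $2^{l_0+N+1}\le\ell$ and $2^{-3l_0/4}\le\sin^2\theta$. Let $V'_l$ be the mirror image of $V_l$, which is a function of the past.

For $l\le l'$, Eq. (9) gives

$$2^{-7(l+l')/8}\sum_{i\in I_l,\,j\in I_{l'}}\Gamma_g(|i-j|)\le c_3\,2^{-7(l+l')/8}\,2^{l+3l'/4}=c_3\,2^{-(l'-l)/8}.$$

This symmetric matrix has bounded row sums. Equation (11) therefore yields

$$\mathbb E\,e^{t\cdot V}\le2e^{c_4|t|^2/2}\qquad(t\in\mathbb R^N),\tag{12}$$

and likewise for $V'$.

Split the operator representing $V_l$ into its $\sigma^x$ and $\tilde\sigma^z$ parts, $V_l^x+V_l^z$. By Eq. (9), $\omega(V_l'^xV_l^x)\ge c_1/\sqrt2$ and $\omega((V_l^x)^2)\le c_3$. Expanding the second bound in Eq. (10) gives $\omega((V_l^z)^2)\le4\cdot2^{-3l/4}/\sin^2\theta$. Cauchy–Schwarz controls the remaining terms, so $\mathbb E[V_l'V_l]\ge c_1/2$ once $l_0=l_0(\theta)$ is large enough.

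*Step 4: mutual information.* Let $\mathbb E_\otimes$ denote expectation with $V$ and $V'$ made independent, and let $Z$ be a standard Gaussian vector. For $0<\kappa<1/c_4$, two uses of Eq. (12) give

$$\mathbb E_\otimes e^{\kappa V'\cdot V}\le2\,\mathbb E\,e^{c_4\kappa^2|V|^2/2}=2\,\mathbb E\,e^{\kappa\sqrt{c_4}\,Z\cdot V}\le4(1-c_4^2\kappa^2)^{-N/2}.$$

The Gibbs variational inequality now gives

$$E\ln2\ge\kappa\,\mathbb E[V'\cdot V]-\ln\mathbb E_\otimes e^{\kappa V'\cdot V}\ge\frac N2\left[c_1\kappa+\ln(1-c_4^2\kappa^2)\right]-\ln4 .$$

The bracket is positive for a small fixed $\kappa$. Near the transition we may take $N=\frac15\log\xi-O_\theta(1)$, and at $g=1$ we may take $N$ arbitrarily large.

For $\theta=0$, the lower bound is in Theorem 5, and only $g=1$ remains. There $-\phi_1/\zeta=\overline{\phi_1}$, so by Wick's theorem the bond variables $\sigma_j^x\sigma^x_{j+1}$ have the same law as the $\sigma^z_j$. The $\sigma^x$ past and future are each determined by their own bonds and the spin at site $0$. Hence $E|_{\theta=\pi/2}\le E|_{\theta=0}+2$, and both are infinite. $\square$

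## References

[1] J. P. Crutchfield and K. Young, Phys. Rev. Lett. **63**, 105 (1989); C. R. Shalizi and J. P. Crutchfield, J. Stat. Phys. **104**, 817 (2001).

[2] M. Gu, K. Wiesner, E. Rieper and V. Vedral, Nat. Commun. **3**, 762 (2012).

[3] J. R. Mahoney, C. Aghamohammadi and J. P. Crutchfield, Sci. Rep. **6**, 20495 (2016); F. C. Binder, J. Thompson and M. Gu, Phys. Rev. Lett. **120**, 240502 (2018).

[4] W. Y. Suen, T. J. Elliott, J. Thompson, A. J. P. Garner, J. R. Mahoney, V. Vedral and M. Gu, *Surveying structural complexity in quantum many-body systems*, arXiv:1812.09738.

[5] C. Yang, F. C. Binder, V. Narasimhachar and M. Gu, Phys. Rev. Lett. **121**, 260602 (2018).

[6] Q. Liu, T. J. Elliott, F. C. Binder, C. Di Franco and M. Gu, Phys. Rev. A **99**, 062110 (2019).

[7] S. Loomis and J. P. Crutchfield, arXiv:1808.08639.

[8] W. Y. Suen, J. Thompson, A. J. P. Garner, V. Vedral and M. Gu, Quantum **1**, 25 (2017); J. Thompson *et al.*, Phys. Rev. X **8**, 031013 (2018).

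[9] R. Sundar, J. Reaper, B. Cluskey and T. J. Elliott, arXiv:2612.28487.

[10] T. J. Elliott, arXiv:2610.06519.

[11] J. Um, H. Park and H. Hinrichsen, arXiv:1208.4962.

[12] F. C. Alcaraz and M. A. Rajabpour, arXiv:1305.1239; J.-M. Stéphan, arXiv:1403.6157.

[13] M. A. Rajabpour, arXiv:2610.08591; K. Khanna, S. Murciano and R. Vasseur, arXiv:2610.13802.

[14] A. E. Venegas-Li, A. M. Jurgens and J. P. Crutchfield, Phys. Rev. E **102**, 040102 (2020).

[15] W. De Roeck, C. Maes, K. Netočný and M. Schütz, arXiv:1312.4782.

[16] M. B. Hastings, J. Stat. Mech. P08024 (2007); T. Matsui, Rev. Math. Phys. **25**, 1350017 (2013).

[17] Y. Zhang, T. Grover and A. Vishwanath, Phys. Rev. Lett. **107**, 067202 (2011); see also T. Grover and M. P. A. Fisher, Phys. Rev. A **92**, 042308 (2015).

[18] M. Fannes, B. Nachtergaele and R. F. Werner, Commun. Math. Phys. **144**, 443 (1992); T. Matsui, Commun. Math. Phys. **218**, 393 (2001).

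[19] P. Pfeuty, Ann. Phys. (N.Y.) **57**, 79 (1970).

[20] H. Araki and T. Matsui, Commun. Math. Phys. **101**, 213 (1985).

[21] I. Peschel, M. Kaulke and Ö. Legeza, Ann. Phys. (Leipzig) **8**, 153 (1999); P. Calabrese and J. Cardy, J. Stat. Mech. P06002 (2004); I. Peschel, J. Stat. Mech. P12005 (2004).

[22] D. A. Yarotsky, J. Math. Phys. **45**, 2134 (2004); J. Stat. Phys. **118**, 119 (2005).

[23] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), Theorem 6.2.58.

[24] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[25] H. Maassen and J. B. M. Uffink, Phys. Rev. Lett. **60**, 1103 (1988).

[26] C. M. Newman, Commun. Math. Phys. **41**, 1 (1975).
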